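# The complexity of predicting interleaved sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zipline programs build a word by interleaving, as straight-line programs do by concatenation. Kosoy asked whether a word of length $n$ with a zipline program of size $m$ can be predicted online in polynomial time with $m\,\mathrm{polylog}\,n$ mistakes. The best known bound was $O(mn^{1/4}\log n)$, and Mayer showed that the reduction behind it cannot give a smaller exponent. We give a deterministic polynomial-time predictor that makes $O(m\log^2n)$ mistakes.

We also treat Kosoy's two questions on prediction in small time and space. For synchronous zipline programs, a randomized predictor achieves the same mistake bound with memory and time per letter polynomial in $m$ and $\log n$. For arithmetic repetition complexity, no such predictor exists unless $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.

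## 1. Introduction

### 1.1 Definitions

We follow Kosoy [K1, K2]. The alphabet $\Sigma$ is fixed and finite, with at least two letters. Words are indexed from $0$, and logarithms are to base $2$. Throughout, $x$ is a word of length $n\ge2$.

The word $\mathrm{zip}(u_0,\dots,u_{d-1})$ has the letter $u_j[t]$ at position $dt+j$, for $0\le j<d$. It ends just before the first position for which this letter does not exist.

A *zipline program* is a rooted acyclic graph in which each vertex $q$ has a list of $d_q\ge2$ children, each a vertex or a letter. A letter is its own value, and $\mathrm{val}(q)$ is the zip of the values of the children of $q$. The *size* of the program is $\sum_qd_q$. The program is *synchronous* if any two paths from the root to the same vertex have the same product of arities. We write $\mathrm{ZLC}(x)$ for the least size of a program whose root value has $x$ as a prefix, and $\mathrm{sZLC}(x)$ for the least size of a synchronous one.

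An *arithmetic repetition system* for $x$ is a set of true statements of two kinds:

- literals $x[i]=a$;
- equations $x[\alpha(t)]=x[\beta(t)]$ for $0\le t<\ell$, where $\alpha,\beta$ are increasing arithmetic progressions of positions.

Every position must have a literal or be *covered*, that is, equal $\beta(t)$ for some equation and some $t$ with $\alpha(t)<\beta(t)$. The least size of such a system is $\mathrm{ARC}(x)$. Kosoy proved $\mathrm{ARC}(x)\le\mathrm{sZLC}(x)$ [K2, Prop. 4.9].

In round $T=0,1,\dots$, a *predictor* guesses $x[T]$ and is then shown it. It knows neither $n$ nor the complexity of $x$. For a measure $C$, the predictor is

- *statistically efficient* if it makes at most $C(x)\,\mathrm{polylog}\,n$ mistakes;
- *feasible* if its memory and time per round are $\mathrm{poly}(n)$;
- *computationally efficient* if they are $\mathrm{poly}(C(x),\log n)$.

Kosoy bounds the time by a polynomial in the size of the state. Our predictors know their time budgets, so they meet this convention by padding the state.

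A predictor *with advice* may also read a fixed infinite bit string that does not depend on $x$. The length of the prefix it reads counts as memory.

### 1.2 Previous results

Kosoy gave a feasible predictor with $O(\mathrm{ARC}(x)\log n)$ mistakes [K2, Thm. 4.11]. She gave statistically and computationally efficient predictors for straight-line programs [K1], for automaticity in a fixed base [K1, K2], and for *layered* zipline programs with arities from a fixed finite set [K3]. She left three problems open.

1. **Is there a statistically efficient, feasible predictor for ZLC?** [K2, §4.2] She proved $\mathrm{ARC}=O(n^{1/3}\,\mathrm{ZLC})$. Mayer [M] improved this to $\mathrm{ARC}\le2n^{1/4}\,\mathrm{ZLC}$, which gives the best previous mistake bound, $O(n^{1/4}\,\mathrm{ZLC}(x)\log n)$. He also proved that the exponent $1/4$ in this comparison is optimal.
2. **Does computational efficiency require the restriction from synchronous programs to layered programs with fixed arities?** [K3, §1.2]
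3. **Is there a statistically and computationally efficient predictor for ARC?** [K2, §4.3]

### 1.3 New results

**Theorem 1.** There is a deterministic feasible predictor whose number of mistakes on every word $x$ is
$$O\big(\min\{\mathrm{ZLC}(x)\log^2n,\ \mathrm{ARC}(x)\log n\}\big).$$

**Theorem 2.** There is a predictor that uses a string of random bits as advice and has the following property with probability at least $0.99$. For all words $x$ simultaneously, it makes $O(\mathrm{sZLC}(x)\log^2n)$ mistakes, and its memory and time per round are $\mathrm{poly}(\mathrm{sZLC}(x),\log n)$.

**Theorem 3.** The following are equivalent.

(a) Some predictor with advice is statistically and computationally efficient for ARC.

(b) Some predictor with advice has mistakes, memory and time per round all bounded by $\mathrm{poly}(\mathrm{ARC}(x),\log n)$.

(c) $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.

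Theorem 1 solves Problem 1. Theorem 2 answers Problem 2 negatively for randomized predictors, and so for deterministic ones with advice. Kosoy's model has neither randomness nor advice, and we have not removed this difference. Theorem 3 answers Problem 3 negatively under a standard assumption, even when advice is allowed.

Mix-automatic sequences have polylogarithmic sZLC [K2, §4.2]. So the single predictor of Theorem 2 predicts each of them with polylogarithmic mistakes, memory and time per round.

The bounds in terms of ZLC and sZLC are optimal up to one factor $\log n$. Every binary word of length $n=b^22^b$ is the zip of $b2^b$ words of length $b$, so for $b\ge2$ it has a synchronous program of size at most $m=2b2^b$. Any deterministic predictor errs on all $n=\Omega(m\log n)$ letters of one such word.

### 1.4 Methods and credit

The predictor of Theorem 1 reasons through positions that it has not yet seen. It joins past and future positions in an electrical network and learns the conductances. Prediction by harmonic interpolation is due to Zhu, Ghahramani and Lafferty [ZGL]; for mistake bounds by effective resistance in a given graph, see Herbster and Pontil [HP]. Raising weights multiplicatively to achieve connectivity is an idea from online network design [AAABN]. We take occurrences from [K2] and least occurrences from [M].

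Theorem 2 implements a weighted vote of specialists [L, FSSW] in small time and space. Theorem 3 combines a simulation of polynomial space by copying with the Nisan–Wigderson construction [NW] and random self-reduction [BF], as in [BFNW].

## 2. Occurrences and descents

Fix a zipline program of size $m$ for $x$. Each path from the root to a vertex $q$ defines an *occurrence* of $q$, which is a map $\rho(t)=st+i$ with $0\le i<s$. The empty path gives $t\mapsto t$. If a path to $q$ gives $\rho$, its extension through child $j$ of $q$ gives $t\mapsto\rho(d_qt+j)$. The *step* $s$ is the product of the arities along the path. By induction along the path,
$$\rho(t)<n\quad\Longrightarrow\quad t<|\mathrm{val}(q)|\ \text{ and }\ x[\rho(t)]=\mathrm{val}(q)[t].\tag{1}$$

Let $\rho_q$ be the occurrence of $q$ with least step and, among those, least offset $i$. If the edge $e=(q,j)$ leads to a vertex $q'$, put
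$$\zeta_e(t)=\rho_q(d_qt+j).$$
This is an occurrence of $q'$. Call the numbers $\rho_q(j)$ with $j<d_q$ *anchors*. There are at most $m$ anchors.

The *descent* of a position $T<n$ starts at the root $q_0$ with $t_0=T$. While $t_{k-1}\ge d_{q_{k-1}}$, write $t_{k-1}=d_{q_{k-1}}t_k+j$ with $0\le j<d_{q_{k-1}}$, and follow the edge $e_k=(q_{k-1},j)$ to the child $q_k$. This child is a vertex, because its value has a letter at index $t_k\ge1$.

Suppose that the descent stops at $q_\ell$, and put $s_k=d_{q_0}\cdots d_{q_{k-1}}$. For $T\ge1$ we have
$$t_k\ge1,\qquad s_kt_k\le T,\qquad \ell\le\log T.\tag{2}$$
Put $p_k=\rho_{q_k}(t_k)$. Then
$$p_0=T,\qquad p_{k-1}=\zeta_{e_k}(t_k)\ \ (1\le k\le\ell),\qquad p_\ell\text{ is an anchor}.\tag{3}$$

## 3. Proof of Theorem 1

By (3), a chain of equations $x[\zeta_e(t)]=x[\rho_{q'}(t)]$ joins every position $T$ to an anchor, and there are at most $m$ such equations in all. The chain may pass through positions later than $T$. However, as we will see, it uses each equation *at most one index beyond the part that has already been checked*. The predictor therefore lets every candidate equation speculate by exactly one index. A false candidate then makes at most one false assertion.

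### 3.1 The network

A *link* $\lambda$ is a pair of infinite progressions $\alpha(t)=a+st$ and $\beta(t)=b+ut$, with integers $a,b\ge0$ and $s,u\ge1$. Its *edge number $t$* joins $\alpha(t)$ and $\beta(t)$. An edge is *verified* at time $T$ if both its ends are less than $T$ and carry the same letter of $x$.

For $1\le T\le n$, let $G_T$ be the following multigraph on $\{0,\dots,2T\}$. It contains edge number $t$ of $\lambda$ if

- $a,b,s,u\le2T$ and both ends of the edge are at most $2T$; and
- all edges of $\lambda$ with smaller numbers are verified at time $T$.

The graph $G_T$ is computable from $x[0],\dots,x[T-1]$, and $G_T\subseteq G_{T+1}$. The *ground link* of $v$ is $(t\mapsto t,\ t\mapsto v+t)$. Its edge number $0$ joins $0$ and $v$, and lies in $G_T$ whenever $v\le2T$. In particular, $G_T$ is connected.

Extend $x$ arbitrarily to the positions up to $2n$, and call an edge *false* if its ends carry different letters. A false edge is never verified. Therefore
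$$\text{each link has at most one false edge in }G_T.\tag{4}$$

### 3.2 The predictor

Each link has a weight $w_\lambda$, initially
$$\frac1{(a+1)(a+2)(b+1)(b+2)\,s(s+1)\,u(u+1)}.$$
These weights sum to $1$. For a real- or vector-valued function $f$ on the vertices of $G_T$, define
$$\delta_\lambda(f)=\sum_{\{i,j\}\text{ an edge of }\lambda\text{ in }G_T}\|f(i)-f(j)\|^2,\qquad \mathcal E_T(f)=\sum_\lambda w_\lambda\,\delta_\lambda(f),$$
using the weights at the start of round $T$.

Identify the letters with the standard basis vectors of $\mathbb R^\Sigma$. Call an $\mathbb R^\Sigma$-valued $f$ *admissible at $T$* if $f(i)=x[i]$ for all $i<T$.

The guess in round $0$ is arbitrary. In round $T\ge1$:

1. Compute the admissible $h$ that minimizes $\mathcal E_T$. Predict a letter whose coordinate in $h(T)$ is largest.
2. If this is a mistake, compute the real function $\varphi$ that minimizes $\mathcal E_T$ subject to $\varphi(T)=1$ and $\varphi(i)=0$ for all $i<T$. Let $\hat\delta_\lambda$ be $\delta_\lambda(\varphi)$ rounded down to a multiple of $1/(8T^2)$. Multiply each $w_\lambda$ by $1+\hat\delta_\lambda/8$.

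Both minimizers are unique, because $G_T$ is connected.

**Lemma 4.** The total weight never exceeds $2$.

*Proof.* Let $E_T=\mathcal E_T(h)$ and $C_T=\mathcal E_T(\varphi)$ be the two minima at time $T$. Let $f$ be admissible at $T+1$. Its restriction to $G_T$ is admissible at $T$. Edges are never removed and weights never decrease, so
$$\mathcal E_{T+1}(f)\ \ge\ \mathcal E_T(f)\ =\ \mathcal E_T(h)+\mathcal E_T(f-h)\ \ge\ E_T+C_T\,\|x[T]-h(T)\|^2.$$
The equality holds because $h$ minimizes a quadratic form over an affine space that contains $f$. The last inequality applies the definition of $C_T$ to each coordinate of $f-h$, which vanishes below $T$.

So $E_{T+1}\ge E_T$ in every round. Suppose that the predictor guesses $b$ while $x[T]=a\ne b$. The vector $v=x[T]-h(T)$ then has $v_a-v_b\ge1$, so $\|v\|^2\ge1/2$. Hence $E_{T+1}\ge E_T+C_T/2$ at a mistake. The update at this mistake raises the total weight by at most $\sum_\lambda w_\lambda\delta_\lambda(\varphi)/8=C_T/8$.

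Now fix $T\le n$. Let $W$ be the total weight at time $T$, and let $S$ be the sum of $C_{T'}$ over the mistakes $T'$ with $1\le T'<T$. We have shown that $E_T\ge S/2$ and $W\le1+S/8$. The extended word $x$ is itself admissible, and by (4) its energy is at most $2W$. Thus
$$S/2\le E_T\le2W\le2+S/4.$$
This gives $S\le8$ and $W\le2$. ∎

The predictor is feasible. In round $T$ it handles $O(T^4)$ links with $O(T)$ edges each. By the rounding and Lemma 4, their weights are rationals with $O(T\log(T+1))$ bits. So $h$ and $\varphi$ solve rational linear systems of polynomial bit size, and can be computed exactly in polynomial time.

**Lemma 5.** Let $\Lambda$ be a finite set of links and let $D\ge1$. Suppose that, for each $1\le T<n$, the vertex $T$ is joined in $G_T$ to a smaller vertex by a walk of at most $D$ edges of links in $\Lambda$. Then the predictor makes at most
$$1+16D\,|\Lambda|\,\big(1+8\log(2n+2)\big)$$
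mistakes.

*Proof.* We may discard the links with a parameter above $2n$. Consider a mistake at $T\ge1$. Shorten the walk to a simple path with $p\le\min(D,2T)$ edges. Along it, $\varphi$ falls from $1$ to $0$. By Cauchy–Schwarz, the squared differences along the path sum to at least $1/p$.

At most $p$ links occur on the path, so rounding loses at most $p/(8T^2)\le1/(2p)$ on them. Hence $\sum_{\lambda\in\Lambda}\hat\delta_\lambda\ge1/(2D)$, and the product $\prod_{\lambda\in\Lambda}w_\lambda$ is multiplied by at least
$$1+\frac1{16D}\ge2^{1/(16D)}.$$
Initially this product is at least $(2n+2)^{-8|\Lambda|}$. By Lemma 4, it never exceeds $2^{|\Lambda|}$. ∎

### 3.3 The two bounds

**The bound for ZLC.** Take a program of size $m=\mathrm{ZLC}(x)$. Let $\Lambda$ consist of the ground links of the anchors and the links $(\zeta_e,\rho_{q'})$, where $e$ is an edge leading to a vertex $q'$. Then $|\Lambda|\le2m$.

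Fix $1\le T<n$, and consider step $k\ge1$ of its descent. By (3), edge number $t_k$ of the link $(\zeta_{e_k},\rho_{q_k})$ joins $p_{k-1}$ and $p_k$. We claim that this edge lies in $G_T$.

By minimality, $\rho_{q_k}$ has step at most $s_k$. Likewise $\rho_{q_{k-1}}$ has step at most $s_{k-1}$, so $\zeta_{e_k}$ also has step at most $s_k$. Offsets are less than steps, so both maps send $t$ to a number less than $s_k(t+1)$. Now (2) gives the following.

- All parameters of the link are at most $s_k\le T$.
- For $t<t_k$, both ends of edge number $t$ are less than $s_kt_k\le T$. By (1), both carry the letter $\mathrm{val}(q_k)[t]$, so the edge is verified.
- Both ends of edge number $t_k$ are less than $s_k(t_k+1)\le2T$.

This proves the claim. The anchor $p_\ell\le2T$ is joined to $0$ by its ground link. So $T=p_0,p_1,\dots,p_\ell,0$ is a walk of at most $1+\log n$ edges of links in $\Lambda$. Lemma 5 gives $O(m\log^2n)$ mistakes.

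**The bound for ARC.** Take a smallest system for $x$. For each literal, put the ground link of its position into $\Lambda$. For each equation, put in the link $(\alpha,\beta)$ and the ground link of $\beta(0)$. If $T=\beta(t)>\alpha(t)$ with $t\ge1$, then the parameters of $(\alpha,\beta)$ are at most $T$ and all its earlier edges are verified. Every other position has its ground link in $\Lambda$. So Lemma 5 applies with $D=1$ and $|\Lambda|\le2\,\mathrm{ARC}(x)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Rules

Let $\mu$ and $L$ be powers of two, and put
$$N=2^L,\qquad Z=N^3,\qquad K=32\mu L^2,\qquad B=4KZ.$$
We first predict a word $y$ of length at most $N$.

A *rule* is a triple of integers $r=(s,i,d)$ with $1\le d\le s\le N$ and $0\le i<s$. There are at most $Z$ rules. The rule is *awake* at $T$ if $T\equiv i\pmod s$ and $T\ge d$. It then *votes* for $y[T-d]$, and it is *wrong* at $T$ if this letter differs from $y[T]$.

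Call $y$ *$\mu$-simple* if there is a set of at most $\mu$ rules that are never wrong on $y$, such that at all but at most $\mu$ positions one of them is awake.

**Lemma 6.** If $\mu\ge2\,\mathrm{sZLC}(x)$, then every factor $y$ of $x$ of length at most $N$ is $\mu$-simple.

*Proof.* Take a synchronous program of size $m=\mathrm{sZLC}(x)$. Let the edge $e$ lead to $q'$, with $\zeta_e\ne\rho_{q'}$. These two occurrences have the same step. So $\zeta_e(t)=st+i$ and $\rho_{q'}(t)=st+i-d$ with $1\le d\le i<s$. By (1), $x[T]=x[T-d]$ for all $T<n$ with $T\equiv i\pmod s$.

There are at most $m$ such residue classes, and they contain every position $T$ that is not an anchor. Indeed, take the least $k$ with $p_k\ne T$ in (3). Then $T=\zeta_{e_k}(t_k)\ne\rho_{q_k}(t_k)$.

Shift these classes to the coordinates of $y$. A class with $s>N$ meets $y$ at most once, and we discard it. Every other class gives a rule that is never wrong and is awake at all but at most one position of the class. So at most $2m$ positions have no rule awake. ∎

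We would like to hold a weighted vote among the rules, but we can neither store them nor scan them in one round. Sampling solves the first problem. For the second, we use the fact that only $O(\Delta L)$ rules are awake at both of two positions at distance $\Delta$. We promote a rule only when it has been awake at two mistakes, and we spread that work over the next $\Delta$ rounds.

### 4.2 The algorithm $A(\mu,L)$

The algorithm stops after $N$ rounds or after its $K$-th mistake. Let $T_1<T_2<\cdots$ be the rounds of its mistakes. Put $R=cK^8$, where the integer constant $c$ depends only on $\Sigma$ and is chosen below.

**Jobs and stakes.** At the mistake $T_l$, the algorithm starts one *job* $(j,l)$ for each $j<l$. Put $\Delta=T_l-T_j$. The job's *release time* is $T_l+2\Delta$. The job gives a *stake* of size $w_r(T_l)$ to each rule $r$ that

- is awake at $T_j$ and $T_l$ but at no mistake between them, and
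- is not wrong at $T_l$.

So a rule gets at most one stake per mistake. A stake is *lost* at the first mistake, at or after its release time, at which its rule is wrong. It is *in force* at $T$ if its release time is at most $T$ and it was not lost before $T$. The weights are defined recursively by
$$w_r(T)=1+(\text{total size of the stakes of }r\text{ in force at }T).$$
The algorithm does not store the weights or the stakes.

**Samples.** A job lays its stakes end to end as intervals of integers, starting at $0$. It reads $R$ independent uniform numbers in $\{0,\dots,B-1\}$ from a block of the random string reserved for $(j,l)$. Each number selects the stake whose interval contains it, if there is one. The selected stakes, with multiplicity, form the job's *sample*.

**Prediction.** In round $T$, each sampled stake that is in force and whose rule is awake casts one vote, namely the vote of its rule. The algorithm predicts a letter with the most votes, breaking ties in a fixed order.

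**Lemma 7.** On every input and for every random string, $A(\mu,L)$ can be run with memory and time per round $\mathrm{poly}(K)$.

*Proof.* We keep a log of the mistakes, their true letters and the finished samples. There are at most $K^2$ jobs, so the log has size $\mathrm{poly}(K)$. We will finish job $(j,l)$ before round $T_l+\Delta$.

*Voting.* From round $T_l+\Delta$ on, each stake in this job's sample, with rule $(s,i,d)$, has a one-letter register. The register is overwritten by each letter $y[T']$ with $T'+d\equiv i\pmod s$. As $s$ divides $\Delta$, we have $d\le s\le\Delta$. So from the release time on, the register holds $y[T-d]$ whenever the rule is awake at $T$. One more bit records whether the stake has been lost.

Call these registers and bits the *voting state*. Predicting from it and updating it take time $\mathrm{poly}(K)$.

*Replay.* Given the log and the voting state at the start of an earlier round, we can regenerate $y$ from that round on, in time $\mathrm{poly}(K)$ per letter. We recompute the prediction, replace it by the logged letter if the round was a mistake, and update the voting state. Samples are read from the log, so a replay runs no jobs.

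For each $k\le L$, keep the voting states at the start of the two latest rounds divisible by $2^k$. At each mistake, save copies of these states permanently. Given a mistake $T_h$ and $\Delta<N$, take the least $k$ with $2^k\ge\Delta$. One of the states saved at $T_h$ belongs to a round that is at most $\max(0,T_h-\Delta)$ and greater than $T_h-4\Delta$. So we can stream the last $\min(\Delta,T_h)$ letters before $T_h$ in time $\Delta\,\mathrm{poly}(K)$.

*Running a job.* Job $(j,l)$ runs these streams for all $h\le l$ in parallel. For $d=\Delta,\Delta-1,\dots,1$ in turn, it thereby obtains the letters $y[T_h-d]$ for all $h\le l$ with $T_h\ge d$.

A rule that gets a stake from this job has $s\mid\Delta$ and $i=T_l\bmod s$. For the current $d$, we list the divisors $s\ge d$ of $\Delta$ by trying all cofactors up to $\Delta/d$. The total number of trials is at most
$$\sum_{d\le\Delta}\Delta/d=O(\Delta L).$$

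For each listed rule, the letters at hand tell us at which of $T_1,\dots,T_l$ it is awake and at which it is wrong. These data determine its stake, an integer at most $2^l$, in time $\mathrm{poly}(K)$. We keep a running sum of the stakes and compare it with the $R$ random numbers.

The job thus needs time $\Delta\,\mathrm{poly}(K)$ and memory $\mathrm{poly}(K)$. We give it $\mathrm{poly}(K)$ steps at the end of each of the rounds $T_l,\dots,T_l+\Delta-1$. ∎

### 4.3 The mistake bound

**Lemma 8.** With probability at least $1-2^{-K}$, the algorithm $A(\mu,L)$ makes fewer than $K$ mistakes on every $\mu$-simple word of length at most $N$.

*Proof.* We may assume $K\le N$, as there are at most $N$ rounds.

*Step 1: the samples are accurate.* Fix $y$. A *test* is a set of the form
$$\{r:\ r\text{ is awake at }T,\text{ votes there for }a,\text{ and is wrong at no position of }J\},$$
where $T$ is a position, $a$ is a letter, and $J$ is a set of at most $K$ positions. There are at most $N|\Sigma|(N+1)^K$ tests.

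For a job and a test $X$, let $u(X)$ be the total size of the stakes that the job gives to rules in $X$. Let $\hat u(X)$ be $B/R$ times the number of its sampled stakes with rule in $X$. The job *fails* if its stakes sum to at most $B$ and $|\hat u(X)-u(X)|>Z/K^2$ for some test $X$.

The stakes of job $(j,l)$ are determined by $y$ and the random numbers of the jobs $(j',l')$ with $l'<l$. Condition on these numbers. As $Z/(BK^2)=1/(4K^3)$, Hoeffding's inequality shows that the job fails on a given test with probability at most $2\exp(-R/(8K^6))$.

A $\mu$-simple word is determined by its length, its rules and its letters at the exceptional positions. So there are at most $(N+1)(Z+1)^\mu|\Sigma|^\mu$ such words. The number of triples consisting of a word, a job and a test is therefore $2^{O(K^2)}$. For large enough $c$, a union bound shows that, with probability at least $1-2^{-K}$, no job fails on any $\mu$-simple word. Assume this from now on, and fix such a word.

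*Step 2: the total stake stays small.* Let $\Phi_l$ be the total size of the stakes created and not yet lost at the end of round $T_l$. We show by induction that $\Phi_l\le3lZ$, starting from $\Phi_0=0$.

The stakes of a job $(j,h)$ with $h<l$ sum to at most $\Phi_h\le B$. So its sample is accurate for every test.

For a letter $a$, let $W_a$ be the total size of the stakes in force at $T_l$ whose rules vote for $a$. Let $V_a$ be $B/R$ times the number of votes actually cast for $a$. For each released job, use the test in which $J$ is the set of mistakes from its release time up to, but excluding, $T_l$. Summing over these jobs gives $|V_a-W_a|\le Z$.

Let $a=y[T_l]$, and let $b\ne a$ be the prediction. Then $V_a\le V_b$, so $W_a\le W_b+2Z$. Stakes of total size at least $W_b$ are lost at $T_l$. The new stakes go to rules that vote for $a$, and they sum to at most $Z+W_a$. Hence $\Phi_l\le\Phi_{l-1}+3Z$.

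In particular, every weight is at most $1+3KZ\le2^{4L+2}$.

*Step 3: the weight of a correct rule keeps doubling.* Let $r$ be never wrong, so that $w_r$ is nondecreasing. Let $\tau_1<\tau_2<\cdots$ be the mistakes at which $r$ is awake. We claim that
$$w_r(\tau_g)\ge2w_r(\tau_f)\qquad\text{whenever }g=f+2L+1.$$

Put $z_k=\tau_g-\tau_k$. For $f<k<g$, the rule gets a stake of size $w_r(\tau_k)\ge w_r(\tau_f)$ at $\tau_k$. Its release time is $\tau_k+2(\tau_k-\tau_{k-1})$, which is later than $\tau_f$. If one of these stakes is released by $\tau_g$, the claim follows.

Otherwise $z_k<2(z_{k-1}-z_k)$, that is, $z_k<\frac23z_{k-1}$, for all these $2L$ values of $k$. This gives $1\le z_{g-1}<(4/9)^LN<1$, a contradiction.

By the claim and Step 2, the rule $r$ is awake at no more than $(2L+1)(4L+3)$ mistakes. As $y$ is $\mu$-simple, the total number of mistakes is at most
$$\mu+\mu(2L+1)(4L+3)\le22\mu L^2<K.\qquad∎$$

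### 4.4 Removing the parameters

Start with $\mu=L=1$ and run $A(\mu,L)$. When it stops, double $\mu$ if it made $K$ mistakes, and double $L$ if it read $N$ letters. Then start afresh on the rest of $x$. Each phase reads the first $\mathrm{poly}(K)$ bits of the random string.

The sum of $2^{-K}$ over all pairs $(\mu,L)$ is less than $0.01$. So with probability at least $0.99$, the conclusion of Lemma 8 holds for all pairs. Assume that it does, and let $x$ be any word, with $m=\mathrm{sZLC}(x)$.

By Lemma 6, $\mu$ is doubled only while $\mu<2m$. The parameter $L$ is doubled only while $2^L\le n$. So $K=O(m\log^2n)$ in every phase. As $K$ at least doubles from one phase to the next, the total number of mistakes is $O(m\log^2n)$. Lemma 7 bounds the memory and time. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

The rules of Section 4 copy from a distance $d\le s$. Without this restriction, copying along residue classes can simulate polynomial space.

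**Lemma 9.** Let $F(\sigma,j)\in\{0,1\}$, for $\sigma\in\{0,1\}^k$ and $0\le j<2^k$, be computable in space $\mathrm{poly}(k)$. For each $k$ there is a binary word $X$ with $\mathrm{ARC}(X)+\log|X|\le\mathrm{poly}(k)$ such that, for every $\sigma$, the word
$$F(\sigma,0)\,F(\sigma,1)\cdots F(\sigma,2^k-1)$$
occurs in $X$ along an arithmetic progression.

*Proof.* Let $\pi_1<\pi_2<\cdots$ be the primes. Consider a machine with $w$ cells, where cell $h$ holds a residue modulo $\pi_h$. In control state $c$ it reads one cell $h(c)$. Depending on the content, it overwrites that cell and changes its state. In a halting state it changes nothing.

Start the machine with $j\bmod\pi_h$ in cell $h$ for $h\le k$, with the bits of $\sigma$ in the next $k$ cells, and with zeros elsewhere. The first $k$ cells determine $j$, because $\pi_1\cdots\pi_k\ge2^k$.

Some such machine with $\mathrm{poly}(k)$ cells and states computes $F(\sigma,j)$. It copies its input in binary to work cells. It then simulates a polynomial-space Turing machine that recovers $j$ and evaluates $F$, keeping the head position in the control state.

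Choose a prime $\pi=\mathrm{poly}(k)$ larger than $\pi_w$ and than the number of states. Identify the states with residues modulo $\pi$, letting unused residues be rejecting halting states. Put $M=\pi\,\pi_1\cdots\pi_w$. By the Chinese remainder theorem, the configurations are the residues modulo $M$.

The successor of the configuration $T\bmod M$ is $(T-d(T))\bmod M$ for a unique $d(T)\in\{1,\dots,M\}$. The number $d(T)$ depends only on $c=T\bmod\pi$ and on $T\bmod\pi_{h(c)}$. So the integers split into at most $\pi\pi_w$ residue classes on which $d$ is constant.

Define $X$, of length $3M^2$, as follows. For $T<M$, let $X[T]=1$ exactly when $T\bmod\pi$ is an accepting state. For $T\ge M$, let
$$X[T]=X[T-d(T)].$$
The first part needs $\pi$ literals and one equation. The second needs one equation per residue class. Hence $\mathrm{ARC}(X)\le\pi+1+\pi\pi_w$.

Let $T\ge M^2$ encode the initial configuration for $(\sigma,j)$. Iterating $T\mapsto T-d(T)$ takes at least $M$ steps to get below $M$. By then the machine has halted, since it has only $M$ configurations. So $X[T]=F(\sigma,j)$.

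Finally, let $a_\sigma\in[M^2,M^2+M)$ encode the initial configuration for $(\sigma,0)$. Let $\tau\in[1,M)$ be congruent to $1$ modulo $\pi_1,\dots,\pi_k$ and to $0$ modulo the other prime factors of $M$. For every $j<2^k$, the position $a_\sigma+j\tau<3M^2$ encodes the initial configuration for $(\sigma,j)$. ∎

In Theorem 3, it is immediate that (a) implies (b).

### (b) implies (c)

Fix a language in $\mathsf{PSPACE}$ and a large input length $\nu$. Let $q$ be the least prime above $\nu+1$, and write the elements of $\mathbb F_q$ with $b=\lceil\log q\rceil$ bits. Let $g:\mathbb F_q^\nu\to\mathbb F_q$ be the multilinear polynomial that agrees on $\{0,1\}^\nu$ with the indicator of the language. By the interpolation formula, $g$ is computable in polynomial space.

*The hard words.* A *seed* is a map $\sigma:\{1,\dots,\nu\}\times\mathbb F_q\to\mathbb F_q$, written with $k=\nu qb$ bits. Let $f_i$ be the univariate polynomial whose coefficients are the base-$q$ digits of $i$, and put
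$$z_i(\sigma)=\big(\sigma(1,f_i(1)),\dots,\sigma(\nu,f_i(\nu))\big)\in\mathbb F_q^\nu.$$
Let $F(\sigma,j)$ be bit $j$ of the concatenation of the $b$-bit *blocks* $g(z_0(\sigma)),g(z_1(\sigma)),\dots$. For $j<2^k$, it is computable in space $\mathrm{poly}(k)$. Let $X$ be the word given by Lemma 9.

For an integer constant $c$, let $Y_\sigma$ consist of the first $q^c$ blocks. For large $\nu$ we have $|Y_\sigma|\le2^k$, so one equation copies $Y_\sigma$ from $X$. Therefore
$$\mathrm{ARC}(XY_\sigma)\le\mathrm{ARC}(X)+1,\qquad|XY_\sigma|\le2|X|.$$
On all the words $XY_\sigma$, the mistakes, memory and time per round of the predictor are thus at most $\nu^\gamma$, for an integer $\gamma$ *that does not depend on $c$*. Choose $c=\gamma+2$.

*A circuit that is usually right.* By averaging, there is a block $i<q^c$ in which the predictor errs for at most a fraction $\nu^\gamma/q^c\le\nu^{-2}$ of the seeds. Fix the values of $\sigma$ outside the graph of $f_i$ so that this bound still holds over the remaining values. These values form a uniformly distributed $z=z_i(\sigma)\in\mathbb F_q^\nu$.

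For $i'<i$, the polynomials $f_{i'}$ and $f_i$ are distinct and have degree less than $c$. They agree at fewer than $c$ points. So block $i'$ depends on fewer than $c$ coordinates of $z$, and is given by a table with at most $q^c$ entries.

Build a circuit with input $z$ as follows. Hard-wire these tables, the prefix of the advice that the predictor reads, and the predictor's memory after reading $X$. None of these depends on $z$. The circuit feeds the blocks before block $i$ to the predictor. It then runs the predictor for $b$ more rounds, feeding it its own predictions, and outputs those predictions. This circuit has size $\mathrm{poly}(\nu)$, and it outputs $g(z)$ for all but a fraction $\nu^{-2}$ of the inputs.

*A circuit that is always right.* Given any $z$, choose $v\in\mathbb F_q^\nu$ uniformly. The polynomial $t\mapsto g(z+tv)$ has degree at most $\nu$, and each of the points $z+tv$ with $1\le t\le\nu+1$ is uniformly distributed. Evaluating the circuit at these points and interpolating gives $g(z)$ with probability at least $1-(\nu+1)/\nu^2\ge2/3$.

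The majority of $O(\nu)$ repetitions errs with probability less than $2^{-\nu}$. So some fixed choice of the vectors $v$ works for all $z\in\{0,1\}^\nu$, and the language is in $\mathsf{P/poly}$.

### (c) implies (a)

Any finite list of literals and equations defines an infinite word. At each position, use the first literal that applies. If there is none, copy through the first equation that covers the position. If there is none, use a default letter. Positions decrease along a chain of copies, so each letter is computable in space polynomial in the bit lengths of the list and the position. Some list of $O(\mathrm{ARC}(x)\log n)$ bits defines an extension of $x$.

The predictor stores the round number, its mistakes with their true letters, and a bound $H$ in unary, initially $1$. It takes a plurality vote among the lists of at most $H$ bits that agree with all the stored letters. If there are no such lists, it doubles $H$.

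Each mistake at least halves the number of voters. So there are at most $H+1$ mistakes for each value of $H$, and $O(\mathrm{ARC}(x)\log n)$ in total. The vote is a polynomial-space function of the stored data. By (c), it has circuits of polynomial size, which the advice lists in order of input length. This proves Theorem 3. ∎

If $\mathsf P=\mathsf{PSPACE}$, this last predictor needs no advice. So an unconditional negative answer to Problem 3 would prove $\mathsf P\ne\mathsf{PSPACE}$.

## 6. What remains open

We do not know whether the randomness in Theorem 2 can be removed, or whether that theorem extends from sZLC to ZLC. We also do not know whether a feasible predictor can achieve $O(\mathrm{ZLC}(x)\log n)$ mistakes.
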